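\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.05in]{geometry}
\newcommand{\sg}{\textnormal{sg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\numberwithin{example}{section}

\title[Hecke-type double sums and theta quotients]{Hecke-type double sums, Appell-Lerch sums, and the number of theta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hickerson and Mortenson expanded the Hecke-type double sum $f_{n,n+p,n}$ into Appell-Lerch sums and $p^2$ theta quotients, and Mortenson and Zwegers expanded the general sum $f_{a,b,c}$ using $b^3$ theta quotients. Keeping the same Appell-Lerch sums, we reduce these numbers to $p$ and $b^2$. We then prove that $p$ is optimal in the following sense. Fix $k$ and a bound on the number of theta functions in each quotient. Apart from finitely many coprime pairs $(n,p)$, an expansion with at most $k$ quotients exists only if $p\le k$. The lower bound allows quotients with arbitrary complex coefficients, exponents and bases.
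\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{introduction}\label{section:intro}

Throughout, $0<|q|<1$, and $\C^*$ is the set of nonzero complex numbers. Our notation for products and theta functions is that of \cite{HM}:
\begin{gather*}
(x;q)_\infty:=\prod_{i\ge0}(1-q^ix),\qquad
j(x;q):=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty=\sum_{i}(-x)^iq^{\binom i2},\\
j(x_1,x_2;q):=j(x_1;q)j(x_2;q),\qquad J_m:=(q^m;q^m)_\infty,\qquad \overline J_{a,m}:=j(-q^a;q^m).
\end{gather*}
Values of the variables are called generic if they produce no pole in the formula at hand.

Hecke-type double sums occur in the work of Kac and Peterson on string functions \cite{KP} and in Andrews' expansions of mock theta functions \cite{A}. To use them, one often converts them into Appell-Lerch sums. Such a conversion underlies Hickerson's proof of the mock theta conjectures \cite{H}. Polishchuk \cite{P} showed that a conversion is always possible, and Zwegers \cite{Zw} found the modular behavior of both kinds of series.

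\begin{definition}\label{def:mf}
Put $\sg(r):=1$ for $r\ge0$, $\sg(r):=-1$ for $r<0$, and $\sg(r,s):=(\sg(r)+\sg(s))/2$. The Appell-Lerch sum and the Hecke-type double sum are
\begin{align*}
m(x,q,z)&:=\frac1{j(z;q)}\sum_i\frac{(-z)^iq^{\binom i2}}{1-q^{i-1}xz},\\
f_{a,b,c}(x,y,q)&:=\sum_{r,s}\sg(r,s)(-x)^r(-y)^sq^{a\binom r2+brs+c\binom s2}.
\end{align*}
Here and below $a,b,c$ are positive integers with $D:=b^2-ac>0$.
\end{definition}

\begin{definition}\label{def:g}
Let $d$ be a positive common divisor of $b$ and $c$, and let $e$ be a positive common divisor of $a$ and $b$. For $t\in\Z$ put
\begin{align*}
U_t&:=(-x)^tq^{a\binom t2}j(q^{bt}y;q^c),&
X_t&:=-q^{c\binom{b/d+1}2-a\binom{c/d+1}2-tD/d}\frac{(-x)^{c/d}}{(-y)^{b/d}},\\
V_t&:=(-y)^tq^{c\binom t2}j(q^{bt}x;q^a),&
Y_t&:=-q^{a\binom{b/e+1}2-c\binom{a/e+1}2-tD/e}\frac{(-y)^{a/e}}{(-x)^{b/e}}.
\end{align*}
With $P_1:=q^{cD/d^2}$ and $P_0:=q^{aD/e^2}$, define
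\[
g^{d,e}_{a,b,c}(x,y,q,z_1,z_0):=\sum_{t=0}^{c/d-1}U_t\,m(X_t,P_1,z_1)+\sum_{t=0}^{a/e-1}V_t\,m(Y_t,P_0,z_0).
\]
We write $g_{a,b,c}$ for $g^{1,1}_{a,b,c}$. This is the expression of the same name in \cite{HM}.
\end{definition}

Define $\theta_{n,p}$ by
\begin{equation}\label{eq:theta-def}
f_{n,n+p,n}(x,y,q)=g_{n,n+p,n}(x,y,q,-1,-1)+\frac{\theta_{n,p}(x,y,q)}{\overline J_{0,np(2n+p)}}.
\end{equation}
The main theorem of Hickerson and Mortenson \cite[Theorem 1.3]{HM} writes $\theta_{n,p}$, for $(n,p)=1$, as a sum of $p^2$ theta quotients. When $a$ and $c$ divide $b$, their second theorem \cite[Theorem 1.4]{HM} writes $f_{a,b,c}-g^{c,a}_{a,b,c}$, with $z_1=z_0=-1$, as a sum of $b^3/(a^2c)$ quotients. Mortenson and Zwegers \cite[Theorems 1.8 and 4.2]{MZ} treated all $a,b,c$. They express $f_{a,b,c}-g_{a,b,c}$ through $b^2$ binary theta series and split each series into $b$ products, which gives $b^3$ quotients. They also prove a theta-less variant, but our subject is the remainder left by the expression in Definition \ref{def:g}.

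In applications these long sums have to be simplified, and so one would like to know how many quotients are needed. Our first result replaces $p^2$ by $p$ and has a free parameter.

\begin{theorem}\label{thm:main}
Let $n$ and $p$ be positive integers. For generic $x,y,w\in\C^*$, put
\begin{equation}\label{eq:z}
z:=-(-w)^pq^{n\left(np+\binom p2\right)}y^n/x^n.
\end{equation}
Then
\begin{align*}
f_{n,n+p,n}(x,y,q)={}&g_{n,n+p,n}(x,y,q,z,z^{-1})\\
&+\frac{J_{2n+p}^3\,j(q^{-n}xy;q^{2n+p})}{p\,j(z;q^{np(2n+p)})}
\sum_{\zeta^p=1}\frac{j(\zeta w;q^n)}{j\big(q^{-n}\zeta wx,\ y/(\zeta w);q^{2n+p}\big)}.
\end{align*}
In particular,
\begin{equation}\label{eq:theta-p}
\theta_{n,p}(x,y,q)=\frac1p\sum_w\frac{J_{2n+p}^3\,j(w;q^n)\,j(q^{-n}xy;q^{2n+p})}{j(q^{-n}wx,\ y/w;q^{2n+p})},
\end{equation}
where $w$ runs over the $p$ solutions of $(-w)^p=q^{-n\left(np+\binom p2\right)}x^n/y^n$.
\end{theorem}

\noindent Unlike the terms in \cite{HM}, the individual terms of (\ref{eq:theta-p}) involve roots of unity and fractional powers of $x/y$. To compare (\ref{eq:theta-p}) with other possible formulas, we therefore use a wide notion of theta quotient.

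\begin{definition}\label{def:quotient}
A \emph{theta quotient of length $\ell$} is a function
\[
Cx^{\lambda_0}y^{\mu_0}\prod_{i=1}^{\ell}j(c_ix^{\lambda_i}y^{\mu_i};q_i)^{\pm1}
\]
of $(\log x,\log y)\in\C^2$. Here $C,c_i\in\C^*$, $0<|q_i|<1$, the exponents are complex, and $(\lambda_i,\mu_i)\ne(0,0)$ for $i\ge1$. We let $N_\ell(n,p)$ be the least $k$ such that, for a dense set of $q$ in the unit disc, $\theta_{n,p}(x,y,q)$ is a sum of at most $k$ theta quotients of length at most $\ell$.
\end{definition}

All the constants may depend on $n$, $p$ and $q$ in any way, and factors such as $J_m$ are absorbed into $C$. The quotients in \cite[Theorem 1.3]{HM} and in (\ref{eq:theta-p}) have length four. Thus $N_\ell(n,p)\le p$ for $\ell\ge4$. Our second result is the matching lower bound.

\begin{theorem}\label{thm:optimal}
Fix $\ell\ge4$ and $k\ge1$. For all but finitely many pairs $(n,p)$ of coprime positive integers,
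\[
N_\ell(n,p)\le k\quad\text{if and only if}\quad p\le k.
\]
Hence, among coprime pairs, $N_\ell(n,p)=p$ whenever $n$ is large enough in terms of $p$ and $\ell$, and $N_\ell(n,p)\to\infty$ as $p\to\infty$, uniformly in $n$.
\end{theorem}

For general $a,b,c$ we have the following formula.

\begin{theorem}\label{thm:general}
In the notation of Definition \ref{def:g}, for generic $x,y,z_0,z_1\in\C^*$,
\begin{align*}
&f_{a,b,c}(x,y,q)=g^{d,e}_{a,b,c}(x,y,q,z_1,z_0)
+\frac{e\,z_0\,J_{D/d}^3}{b\,j(z_0;P_0)\,j(z_1;P_1)\,j(X_0z_1;q^{D/d})}\\
&\qquad\cdot\sum_{t=0}^{b/d-1}(-y)^tq^{c\binom t2}\sum_{w^{b/e}=Y_tz_0}
\frac{w^{c/d}\,j(q^{bt}xw;q^a)\,j(z_1w^{-c/d};P_1)\,j(X_0z_1w;q^{D/d})}{j(w;q^{D/d})}.
\end{align*}
\end{theorem}

\noindent There are $b^2/(de)$ quotients here. The case $d=e=1$ lowers the count $b^3$ of \cite{MZ} to $b^2$. The case $d=c$, $e=a$ lowers the count $b^3/(a^2c)$ of \cite[Theorem 1.4]{HM} to $b^2/(ac)$.

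\begin{example}
For $n=p=1$ and $z=-1$ we have $w=-x/(qy)$. After simplification, Theorem \ref{thm:main} becomes the known formula
\[
f_{1,2,1}(x,y,q)=g_{1,2,1}(x,y,q,-1,-1)-\frac{yJ_3^3\,j(-x/y;q)\,j(q^2xy;q^3)}{\overline J_{0,3}\,j(-qy^2/x,-qx^2/y;q^3)}.
\]
\end{example}

\begin{example}
For $p=2$ and $w=1$ we have $z=-q^{n(2n+1)}y^n/x^n$, and the term $\zeta=1$ vanishes. So for every $n$,
\[
f_{n,n+2,n}(x,y,q)=g_{n,n+2,n}(x,y,q,z,z^{-1})
+\frac{\overline J_{0,n}J_{2n+2}^3\,j(q^{-n}xy;q^{2n+2})}{2j(z;q^{4n(n+1)})\,j(-q^{-n}x,-y;q^{2n+2})}.
\]
\end{example}

The second example shows that a good choice of $z$ can save a quotient. The four subtheorems of \cite[Theorems 1.6 and 1.9--1.11]{HM} take $z=y^n/x^n$ and treat $p=1,2,3,4$ with $0,1,2,4$ quotients respectively. Part (i) of the next corollary gives a formula of this kind for every $p$.

\begin{corollary}\label{cor:special}
Let $\Delta:=f_{n,n+p,n}(x,y,q)-g_{n,n+p,n}(x,y,q,z,z^{-1})$.
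\begin{enumerate}
\item[(i)] Take $z=y^n/x^n$ if $p$ is odd, and $z=-q^{np/2}y^n/x^n$ if $p$ is even. Then Theorem \ref{thm:main} writes $\Delta$ as a sum of $p-1$ theta quotients of length four.
\item[(ii)] For a suitable constant multiple $z$ of $(y/x)^{n+p/2}$, the function $\Delta$ is a sum of at most $\lceil p/2\rceil$ theta quotients of length at most $p+4$.
\end{enumerate}
\end{corollary}

\noindent The constants $c_i$ in (ii) are not explicit in general. For large $n$, these two monomials are the only ones that give any saving.

\begin{theorem}\label{thm:all-z}
Fix $p$ and $\ell$. For every sufficiently large $n$ prime to $p$, the following holds for all $q$ outside a discrete subset of the punctured disc. Let $z=Cx^\lambda y^\mu$, with $C\in\C^*$ and $\lambda,\mu$ real, be such that $\Delta$ is defined for generic $x,y$. If $z$ is not a constant multiple of $(y/x)^n$ or of $(y/x)^{n+p/2}$, then $\Delta$ is not a sum of fewer than $p$ theta quotients of length at most $\ell$.
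\end{theorem}

We have not proved that $p$ is the minimum for every pair $(n,p)$, or for quotients of unrestricted length, and we give no numerical bound for the exceptional pairs. We also do not claim that the counts in Theorem \ref{thm:general} and Corollary \ref{cor:special} are minimal.

The proof of Theorem \ref{thm:main} averages over roots of unity a product of the type used in the constant term method \cite{H}. Its rearrangement of series follows Mortenson's second proof \cite{M} of the $p^2$-term formula; see also \cite{MZ}. The lower bounds need different methods. In (\ref{eq:theta-p}) one factor has base $q^n$ and the others have base $q^{2n+p}$. We show that if the corresponding elliptic curves were not isogenous, then the two kinds of factors would behave like functions of independent variables, and the sum would be a tensor of rank $p$. We then show that a formula of bounded size cannot make use of an isogeny of large degree. The first step adapts arguments of Ostrowski \cite{O} and Kolchin \cite{Ko}, and is close to the algebraic independence theorems of Brownawell and Kubota \cite{BK}. For $p\to\infty$ we show that short formulas would force a partial theta function to satisfy an algebraic differential equation.

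Section \ref{section:prelim} collects functional equations, and Section \ref{section:expansions} proves Theorems \ref{thm:main} and \ref{thm:general}. Section \ref{section:sigma} studies linear relations among quotients of sigma functions. We apply it in Section \ref{section:lower} to prove Theorems \ref{thm:all-z} and \ref{thm:optimal}. Corollary \ref{cor:special} is proved in Section \ref{section:cor}.

\section{Preliminaries}\label{section:prelim}

The following standard identities are in \cite{HM}:
\begin{gather}
j(q^kx;q)=(-x)^{-k}q^{-\binom k2}j(x;q),\qquad j(x;q)=j(q/x;q)=-xj(1/x;q),\label{eq:j}\\
m(x,q,qz)=m(x,q,z),\qquad m(qx,q,z)=1-x\,m(x,q,z).\label{eq:m}
\end{gather}
We also need Kronecker's identity \cite[Theorem 1.5]{H}: for $|q|<|u|<1$ and $|q|<|v|<1$,
\begin{equation}\label{eq:K}
K(u,v;q):=\frac{J_1^3\,j(uv;q)}{j(u,v;q)}=\sum_{r,s}\sg(r,s)q^{rs}u^rv^s.
\end{equation}
The function $K$ is symmetric in $u$ and $v$, and its product form gives
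\begin{equation}\label{eq:K-props}
\begin{gathered}
K(qu,v;q)=v^{-1}K(u,v;q),\qquad K(1/u,1/v;q)=-K(u,v;q),\\
\lim_{u\to1}(1-u)K(u,v;q)=1.
\end{gathered}
\end{equation}
For $k<0$, the symbol $\sum_{r=0}^{k-1}$ means $-\sum_{r=k}^{-1}$.

\begin{lemma}\label{lemma:m-series}
If $|q|<|xz|<1$, then
\[
\sum_k(-z)^kq^{\binom k2}\sum_{l=0}^{k-1}(-x)^lq^{-\binom{l+1}2}=j(z;q)\,m(x,q,z),
\]
and the double series converges absolutely.
\end{lemma}

\begin{proof}
With $k=l+i$, the left side becomes $\sum_i(-z)^iq^{\binom i2}\sum_l\sg(l,i-1)(q^{i-1}xz)^l$. The inner series is geometric. It converges absolutely, uniformly in $i$, to $1/(1-q^{i-1}xz)$.
\end{proof}

Let $E_{r,s}:=(-x)^r(-y)^sq^{a\binom r2+brs+c\binom s2}$. Then $U_r=\sum_sE_{r,s}$ and $V_s=\sum_rE_{r,s}$. Comparing the sign functions gives, for $k,l\in\Z$,
\begin{equation}\label{eq:f-shift}
\sum_{r,s}\sg(r-k,s-l)E_{r,s}=f_{a,b,c}(x,y,q)-\sum_{r=0}^{k-1}U_r-\sum_{s=0}^{l-1}V_s.
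\end{equation}
From (\ref{eq:j}) we obtain
\begin{equation}\label{eq:U-shift}
X_{t+c/d}=X_t/P_1,\qquad U_{t+c/d}=-X_{t+c/d}U_t,\qquad U_{t+lc/d}=(-X_t)^lP_1^{-\binom{l+1}2}U_t.
\end{equation}
The same holds with $V,Y,P_0,a/e$ in place of $U,X,P_1,c/d$. The next lemma is a version of the functional equations in \cite{HM}.

\begin{lemma}\label{lemma:window}
For $k\in\Z$,
\begin{equation}\label{eq:window}
\sum_{t=k}^{k+c/d-1}U_t\,m(X_t,P_1,z_1)=\sum_{t=0}^{c/d-1}U_t\,m(X_t,P_1,z_1)-\sum_{t=0}^{k-1}U_t,
\end{equation}
and likewise for the second sum in $g^{d,e}_{a,b,c}$. Moreover, $\Delta(x,z_1):=f_{a,b,c}(x,y,q)-g^{d,e}_{a,b,c}(x,y,q,z_1,z_0)$ satisfies
\begin{equation}\label{eq:Delta}
\Delta(q^{D/d}x,z_1)=-X_0\,\Delta(x,z_1),\qquad \Delta(x,P_1z_1)=\Delta(x,z_1).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:U-shift}) and (\ref{eq:m}),
\[
U_{t+c/d}\,m(X_{t+c/d},P_1,z_1)=U_t\,m(X_t,P_1,z_1)-U_t,
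\]
so (\ref{eq:window}) follows by induction on $|k|$. The substitution $(x,y)\mapsto(q^{ak+bl}x,q^{bk+cl}y)$ sends
\[
E_{r,s},\ U_t,\ V_t,\ X_t,\ Y_t\quad\text{to}\quad
\frac{E_{r+k,s+l}}{E_{k,l}},\ \frac{U_{t+k}}{E_{k,l}},\ \frac{V_{t+l}}{E_{k,l}},\ X_{t+k},\ Y_{t+l}.
\]
By (\ref{eq:f-shift}) and (\ref{eq:window}) it sends $\Delta$ to $\Delta/E_{k,l}$. Take $(k,l)=(-c/d,b/d)$, for which $E_{k,l}=-1/X_0$. This proves the first equation in (\ref{eq:Delta}), and the second follows from (\ref{eq:m}).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{section:expansions}

\subsection{Proof of Theorem \ref{thm:main}}
From now on we write
\[
\beta:=2n+p,\qquad
S_p(w,u,v;q_1,q_2):=\frac1p\sum_{\zeta^p=1}j(\zeta w;q_1)K(\zeta u,v/\zeta;q_2).
\]
Take $a=c=n$, $b=n+p$ and $d=e=1$, so that $D=p\beta$ and $P_0=P_1=P:=q^{nD}$. Put
\begin{equation}\label{eq:uv}
u:=q^{-n}xw,\qquad v:=y/w.
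\end{equation}
The theorem states that
\begin{equation}\label{eq:main-S}
S_p(w,u,v;q^n,q^\beta)=j(z;P)\big(f_{n,b,n}(x,y,q)-g_{n,b,n}(x,y,q,z,z^{-1})\big).
\end{equation}
Both sides are meromorphic in $(x,y,w)$. We may therefore assume that $|u|$ and $|v|$ lie strictly between $|q|^\beta$ and $1$.

By (\ref{eq:K}), the left side of (\ref{eq:main-S}) is the absolutely convergent series
\[
\sum_{\substack{i,r,s\\ i\equiv s-r\ (\mathrm{mod}\ p)}}\sg(r,s)(-w)^iu^rv^sq^{n\binom i2+\beta rs}.
\]
Write $i=s-r+pk$ and then replace $(r,s)$ by $(r-nk,s+nk)$. Now $i=s-r+\beta k$, and the exponent of $q$, including the contribution of $u$, is
\begin{align*}
&n\binom{s-r+\beta k}2+\beta(r-nk)(s+nk)-n(r-nk)\\
&\qquad=n\binom r2+brs+n\binom s2+nD\binom k2+kn\Big(np+\binom p2\Big).
\end{align*}
The remaining factor is $(-x)^r(-y)^s\big((-w)^py^n/x^n\big)^k$. Hence (\ref{eq:z}) and (\ref{eq:f-shift}) give
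\begin{align}
S_p(w,u,v;q^n,q^\beta)&=\sum_k(-z)^kP^{\binom k2}\sum_{r,s}\sg(r-nk,s+nk)E_{r,s}\notag\\
&=\sum_k(-z)^kP^{\binom k2}\Big(f_{n,b,n}(x,y,q)-\sum_{r=0}^{nk-1}U_r-\sum_{s=0}^{-nk-1}V_s\Big).\label{eq:three}
\end{align}

The definitions give
\[
X_tz=q^{(n-t)D}v^{-p},\qquad Y_tP/z=q^{(n-t)D}u^{-p}.
\]
For $0\le t<n$, both numbers have modulus strictly between $|P|$ and $1$. Writing $r=t+nl$ and using (\ref{eq:U-shift}) and Lemma \ref{lemma:m-series}, we find
\[
\sum_k(-z)^kP^{\binom k2}\sum_{r=0}^{nk-1}U_r=j(z;P)\sum_{t=0}^{n-1}U_t\,m(X_t,P,z).
\]
In the last part of (\ref{eq:three}) we replace $k$ by $-k$. The same argument, followed by (\ref{eq:j}) and (\ref{eq:m}), yields
\[
\sum_k(-P/z)^kP^{\binom k2}\sum_{s=0}^{nk-1}V_s=j(z;P)\sum_{t=0}^{n-1}V_t\,m(Y_t,P,z^{-1}).
\]
This proves (\ref{eq:main-S}). Formula (\ref{eq:theta-p}) is the case $z=-1$.\qed

\subsection{Proof of Theorem \ref{thm:general}}
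Fix generic $x,y,z_0,z_1$. The symbols $X_t$ and $Y_t$ refer to these fixed values. Put $Q:=q^{D/d}$, so that $P_1=Q^{c/d}$, and consider
\[
H(s):=j(z_1s^{-c/d};P_1)\,\Delta(xs,z_1s^{-c/d}),\qquad s\in\C^*.
\]
By (\ref{eq:j}) and (\ref{eq:Delta}),
\begin{equation}\label{eq:H}
H(Qs)=\Lambda^{-1}H(s),\qquad\text{where }\Lambda:=P_1/(X_0z_1).
\end{equation}

The first sum in $g^{d,e}_{a,b,c}$ contributes no poles to $H$. Indeed, its theta denominator has been cancelled, and its other denominators $1-P_1^{i-1}X_tz_1$ do not depend on $s$. The second sum has at most simple poles, at the points $s=w$ with $w^{b/e}=Y_tz_0$ for some $t\in\Z$. Multiplying $w$ by $Q$ lowers $t$ by $b/d$. So the pairs $(t,w)$ in the theorem represent these points modulo $Q^{\Z}$, each exactly once.

By Lemma \ref{lemma:window}, shifting the range of summation does not change the polar parts. We may therefore assume that the range contains $t$. The pole at $w$ then comes from the term $i=1$ of $m(Y_ts^{-b/e},P_0,z_0)$, which is
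\[
\frac{-z_0}{j(z_0;P_0)\big(1-(w/s)^{b/e}\big)}.
\]
It follows that
\[
R_w:=\lim_{s\to w}(1-s/w)H(s)=-\frac{ez_0}{b\,j(z_0;P_0)}(-y)^tq^{c\binom t2}j(q^{bt}xw;q^a)\,j(z_1w^{-c/d};P_1).
\]
By (\ref{eq:K-props}), the function $H(s)-\sum_{t,w}R_wK(s/w,\Lambda;Q)$ satisfies (\ref{eq:H}) and is holomorphic on $\C^*$. Since $\Lambda\notin Q^{\Z}$, all of its Laurent coefficients vanish. Finally, set $s=1$ and use
\[
K(1/w,\Lambda;Q)=-K(w,Q^{-c/d}X_0z_1;Q)=-w^{c/d}K(w,X_0z_1;Q).
\]
Dividing by $j(z_1;P_1)$ gives the theorem.\qed

\section{Properties of sigma quotients}\label{section:sigma}

We will prove the lower bounds by restricting theta quotients to complex lines. This leads to the following functions of one variable.

\begin{definition}
A \emph{Gaussian} is the exponential of a polynomial in $t$ of degree at most two. A \emph{sigma quotient of length $\ell$} is a function presented in the form
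\[
\phi(t)=G(t)\prod_{i=1}^\ell\sigma(t+\gamma_i;\Omega_i)^{\epsilon_i},\qquad \epsilon_i=\pm1,
\]
where $G$ is a Gaussian and $\sigma(t;\Omega)$ is the Weierstrass sigma function of a lattice $\Omega\subset\C$. Sigma quotients $\phi_1,\dots,\phi_p$ are \emph{free} if $G_1\phi_1,\dots,G_p\phi_p$ are linearly independent over $\C$ for all Gaussians $G_1,\dots,G_p$.
\end{definition}

Two lattices are isogenous if a nonzero complex multiple of one lies in the other. We write $\mathcal J(\tau)$ for the modular invariant of $\Z+\Z\tau$. By the product expansion of $\sigma$ \cite[Chapter 18]{La}, the function $j(Ce^{\lambda t};e^{2\pi i\tau})$, with $C\lambda\ne0$, is a sigma quotient of length one. Its lattice is $2\pi i\lambda^{-1}(\Z+\Z\tau)$, of invariant $\mathcal J(\tau)$. So on a line of any given direction through a generic point, a theta quotient of length $\ell$ restricts to a sigma quotient of length at most $\ell$.

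Put $L\phi:=(\phi'/\phi)'$. For a sigma quotient we have
\begin{equation}\label{eq:L}
L\phi=C-\sum_i\epsilon_i\,\wp(t+\gamma_i;\Omega_i)
\end{equation}
with a constant $C$. We will twice use the following observation. Suppose that a derivation preserves a discrete valuation ring containing $\C$, and that the derivative of a uniformizer is a unit. Then the derivation lowers each nonzero order by exactly one, and so
\begin{equation}\label{eq:order}
\ord R\ne0\quad\Longrightarrow\quad\ord LR=-2.
\end{equation}

\subsection{Separation of variables}
The first lemma is a special case of the theory in \cite{O,Ko}. We include a proof.

\begin{lemma}\label{lemma:classes}
Let $\F\supset\C$ be a field of meromorphic functions on $\C$ that is closed under differentiation. Let $\phi_1,\dots,\phi_s$ be nonzero meromorphic functions with $L\phi_i\in\F$, and group them into classes modulo $\F^*$. If $\sum_ic_i\phi_i=0$ with $c_i\in\C$, then the sum over each class is zero.
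\end{lemma}

\begin{proof}
Every linear relation is a sum of relations with minimal support. So it suffices to show that $\phi_i/\phi_s\in\F$ when $\phi_1,\dots,\phi_{s-1}$ are linearly independent and $\phi_s=\sum_{i<s}c_i\phi_i$ with all $c_i\neq0$. Let $\mathcal E$ be the field generated over $\F$ by the functions $\phi_i'/\phi_i$. It contains every $\phi_i^{(h)}/\phi_i$. The linear system
\[
\frac{\phi_s^{(h)}}{\phi_s}=\sum_{i<s}\frac{\phi_i^{(h)}}{\phi_i}\cdot\frac{c_i\phi_i}{\phi_s},\qquad 0\le h\le s-2,
\]
is nonsingular, because the Wronskian of $\phi_1,\dots,\phi_{s-1}$ is not zero. Hence $R:=\phi_i/\phi_s$ lies in $\mathcal E$. Also $LR\in\F$.

The field $\mathcal E$ is reached from $\F$ by steps $\mathcal E_0\subset\mathcal E_0(v)$ with $v'\in\F$. We show that $R\in\mathcal E_0(v)$ implies $R\in\mathcal E_0$. Suppose first that $v$ is algebraic over $\mathcal E_0$, with minimal equation $v^h+\alpha v^{h-1}+\dots=0$. Differentiation gives an equation of lower degree, so $hv'+\alpha'=0$. Thus $hv+\alpha$ is constant and $v\in\mathcal E_0$.

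Suppose next that $v$ is transcendental, and let $\pi\in\mathcal E_0[v]$ be monic and irreducible. Its derivative with respect to $t$ has lower degree in $v$, and it is nonzero because $\pi$ is not a constant function. So (\ref{eq:order}) applies at $\pi$. Since $LR\in\mathcal E_0$, we get $\ord_\pi R=0$. This holds for every $\pi$, so $R\in\mathcal E_0$.
\end{proof}

\begin{proposition}\label{prop:separation}
Fix a lattice $\Omega$. For $1\le i\le s$, let $A_i$ be a sigma quotient whose lattices are all isogenous to $\Omega$, and let $B_i$ be a sigma quotient none of whose lattices is isogenous to $\Omega$. If $\sum_iA_i(t)B_i(t)=0$, then there are Gaussians $G_i$ such that
\[
\sum_i(G_iA_i)(t_1)\,(B_i/G_i)(t_2)=0
\]
identically in the two variables $t_1,t_2$.
\end{proposition}

\begin{proof}
Map $\C$ diagonally into the product of the curves $\C/\Omega'$, where $\Omega'$ runs over the lattices of the $A_i$. Let $W_1$ be the Zariski closure of the image. It is a connected closed subgroup, and hence an abelian variety. Define $W_2$ in the same way from the $B_i$, and let $W$ be the closure of the image of $\C$ in $W_1\times W_2$.

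By Poincar\'e's theorem \cite[\S19]{Mu}, an abelian variety is isogenous to a product of simple ones, unique up to order and isogeny, and each of its quotients is a factor up to isogeny. Now $W$ maps onto $W_1$ and onto $W_2$, and these have no simple factor in common. So $\dim W\ge\dim W_1+\dim W_2$, and $W=W_1\times W_2$.

Pulling back to $\C$ identifies the function fields of $W_1,W_2,W$ with fields $\F_1,\F_2,\F$ of meromorphic functions. Differentiation acts on them as a translation-invariant vector field. Since $W$ is the product, $\F_1$ and $\F_2$ are linearly disjoint over $\C$. By (\ref{eq:L}), $LA_i\in\F_1$ and $LB_i\in\F_2$. By Lemma \ref{lemma:classes} we may treat one class at a time, so we assume that every $A_iB_i/(A_1B_1)$ lies in $\F$.

Fix $i$, and put $A:=A_i/A_1$, $B:=B_i/B_1$ and $R:=AB\in\F$. The vector field is not tangent to any prime divisor of $W$, because its integral curves are Zariski dense. By (\ref{eq:order}), every component of the divisor of $R$ is a pole of $LR=LA+LB$. Since $LA\in\F_1$ and $LB\in\F_2$, such a component has the form $Z\times W_2$ or $W_1\times Z$. Let $R_1\in\F_1$ and $R_2\in\F_2$ be the restrictions of $R$ to general fibers of the two projections. Then $R/(R_1R_2)$ has no zeros or poles on $W$, so it is constant, and we rescale to get $R=R_1R_2$. The function
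\[
G_i:=R_1/A=B/R_2
\]
satisfies $LG_i\in\F_1\cap\F_2=\C$. It is therefore a Gaussian.

We now have $\sum_i(G_iA_i/A_1)\cdot B_i/(G_iB_1)=0$, where the first factors lie in $\F_1$ and the second in $\F_2$. By linear disjointness, the relation remains true when the first factors are evaluated at $t_1$ and the second at $t_2$. Multiplying by $A_1(t_1)B_1(t_2)$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $A_r$ and $B_r$, $1\le r\le p$, satisfy the conditions on lattices in Proposition \ref{prop:separation}. Suppose that the $A_r$ are free and that the $B_r$ are free. Then $\sum_rA_rB_r$ is not a sum of fewer than $p$ sigma quotients.
\end{corollary}

\begin{proof}
Suppose that it is a sum of $k$ sigma quotients. Split each of these into two factors, according to whether a lattice is isogenous to $\Omega$. Proposition \ref{prop:separation} then writes $\sum_r(G_rA_r)(t_1)(B_r/G_r)(t_2)$ as a sum of $k$ products of a function of $t_1$ and a function of $t_2$. By freeness this tensor has rank $p$, so $k\ge p$.
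\end{proof}

\subsection{Sums of bounded size}
Call a sigma quotient \emph{regular} if $\gamma_i\notin\Omega_i$ for all $i$. A common translation of $t$ makes any finite set of sigma quotients regular, and it preserves linear relations and freeness. To a regular $\phi$ of length $\ell$ we attach $4\ell+3$ \emph{coordinates}. They are $\phi(0)$, $\phi'(0)/\phi(0)$, the constant $C$ in (\ref{eq:L}), and for each $i$ the numbers
\[
g_2(\Omega_i),\quad g_3(\Omega_i),\quad\wp(\gamma_i;\Omega_i),\quad\wp'(\gamma_i;\Omega_i).
\]

\begin{lemma}\label{lemma:coordinates}
Fix $\ell$ and the signs $\epsilon_i$. The coordinates of the regular sigma quotients form a constructible subset of $\C^{4\ell+3}$, and each derivative $\phi^{(h)}(0)$ is a polynomial in the coordinates.
\end{lemma}

\begin{proof}
By the uniformization of elliptic curves, the only conditions on the coordinates are $\phi(0)\ne0$, $g_2^3\ne27g_3^2$ and $\wp'^2=4\wp^3-g_2\wp-g_3$. The second assertion follows by repeated differentiation, using (\ref{eq:L}) and $\wp''=6\wp^2-g_2/2$.
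\end{proof}

\begin{proposition}\label{prop:polynomial}
For given $p$ and $\ell$ there is a nonzero polynomial $F$ in two variables with the following property. Let $A_1,\dots,A_p$ be free sigma quotients whose lattices all have invariant $\mathcal J_1$. Let $B_1,\dots,B_p$ be free sigma quotients whose lattices all have invariant $\mathcal J_2$. Suppose that $\sum_rA_rB_r$ is a sum of fewer than $p$ sigma quotients, and that all the quotients mentioned have length at most $\ell$. Then $F(\mathcal J_1,\mathcal J_2)=0$.
\end{proposition}

\begin{proof}
Let $\mathcal S\subset\C^2$ be the set of pairs $(\mathcal J_1,\mathcal J_2)$ that occur. We may take all the quotients to be regular, and there are finitely many choices for their number, lengths and signs. For each choice, Lemma \ref{lemma:coordinates} turns a linear relation into a system of polynomial equations in the coordinates and the coefficients. Such a system defines a Zariski closed set.

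Chevalley's theorem states that the projection of a constructible set is constructible. Gaussians are sigma quotients of length zero, so the failure of freeness is a constructible condition. Hence freeness is one too. The condition on the invariants is $\mathcal J_\nu(g_2^3-27g_3^2)=1728g_2^3$. A second application of Chevalley's theorem shows that $\mathcal S$ is constructible.

By Corollary \ref{cor:rank}, each pair in $\mathcal S$ consists of the invariants of two isogenous lattices. So for each $\mathcal J_1$ only countably many $\mathcal J_2$ occur, and $\mathcal S$ contains no nonempty Zariski open subset of $\C^2$. A constructible set with this property is not Zariski dense, and so it lies on a curve $F=0$.
\end{proof}

\begin{proposition}\label{prop:ode}
For given $k$ and $\ell$ there is a nonzero polynomial $\Pi\in\C[y_0,\dots,y_M]$, with $M=k(4\ell+3)$, such that
\[
\Pi[h]:=\Pi(h,h',\dots,h^{(M)})=0
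\]
for every sum $h$ of at most $k$ sigma quotients of length at most $\ell$.
\end{proposition}

\begin{proof}
Fix the number, lengths and signs of the summands, and take them to be regular. Then $h(0),\dots,h^{(M)}(0)$ are $M+1$ polynomials in at most $M$ coordinates, so they satisfy a nontrivial polynomial relation. Let $\Pi$ be the product of these relations over the finitely many choices. Translating $t$ shows that $\Pi[h]$ vanishes at every generic point.
\end{proof}

\section{Proofs of Theorems \ref{thm:all-z} and \ref{thm:optimal}}\label{section:lower}

In this section $\tau$ lies in the upper half-plane, and $q^\alpha$ means $e^{2\pi i\alpha\tau}$.

\subsection{Proof of Theorem \ref{thm:all-z}}
Let $F$ be the polynomial of Proposition \ref{prop:polynomial} for $p$ and $\ell+2$. Suppose that, for some $n$, $q$ and $z$ as in the theorem, $\Delta$ is a sum of fewer than $p$ theta quotients of length at most $\ell$. We first show that
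\begin{equation}\label{eq:F}
F\big(\mathcal J(n\tau),\mathcal J(\beta\tau)\big)=0.
\end{equation}

Solve (\ref{eq:z}) for $w$, and define $u$ and $v$ by (\ref{eq:uv}). These are monomials in $x,y$ with real exponents. The two exclusions in the theorem say exactly that $w$ and $u/v$ are not constant. The product $uv=q^{-n}xy$ is not constant either. So there is a real direction such that, on a generic complex line of that direction,
\[
w=w_0e^{\lambda_0t},\quad u=u_0e^{\lambda_1t},\quad v=v_0e^{\lambda_2t},\qquad
\lambda_i\in\mathbb R,\quad\lambda_0\ne0,\quad|\lambda_1|\ne|\lambda_2|.
\]
For $\zeta^p=1$ put
\[
A_\zeta:=j(\zeta w;q^n),\qquad B_\zeta:=1/j(\zeta u,v/\zeta;q^\beta).
\]
Their lattices have invariants $\mathcal J(n\tau)$ and $\mathcal J(\beta\tau)$ respectively. By Theorem \ref{thm:main}, $\sum_\zeta A_\zeta B_\zeta$ is a constant multiple of $\Delta\cdot j(z;q^{np\beta})/j(uv;q^\beta)$. It is therefore a sum of fewer than $p$ sigma quotients of length at most $\ell+2$.

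The $A_\zeta$ are free. They have a common lattice $\Omega$, and their zero sets are distinct cosets of $\Omega$. So a Gaussian times the ratio of two different $A_\zeta$ has exactly one simple pole modulo $\Omega$, and it cannot be elliptic for $\Omega$. Freeness now follows from Lemma \ref{lemma:classes}, with $\F$ the field of elliptic functions for $\Omega$.

The $B_\zeta$ are also free. Say $|\lambda_1|>|\lambda_2|$, the other case being symmetric. The real parts of the zeros of $j(\zeta u;q^\beta)$ fill an arithmetic progression of difference $\beta\log|1/q|/|\lambda_1|$. The real parts of the zeros of all the $j(v/\zeta';q^\beta)$, if there are any, lie in one progression of larger difference. Hence some zero of $j(\zeta u;q^\beta)$ is a zero of no $j(v/\zeta';q^\beta)$. It is not a zero of $j(\zeta'u;q^\beta)$ for $\zeta'\ne\zeta$ either. So each $B_\zeta$ has a pole at which the others are holomorphic, which implies freeness. Proposition \ref{prop:polynomial} now gives (\ref{eq:F}).

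Since $(n,\beta)=(n,p)=1$, the point $(\mathcal J(n\tau),\mathcal J(\beta\tau))$ is also a zero of the modular polynomial $\Phi_{n\beta}$. This polynomial is irreducible over $\C$ and has degree at least $n\beta$ \cite[Chapter 5]{La}. If $n\beta>\deg F$, then $F$ and $\Phi_{n\beta}$ have only finitely many common zeros. So $\mathcal J(n\tau)$ lies in a finite set that does not depend on $z$, and $q$ lies in a discrete set.\qed

\subsection{Proof of Theorem \ref{thm:optimal}}
Theorem \ref{thm:all-z} deals with bounded $p$. For $p\to\infty$ we need two lemmas. The first uses a modular transformation to bring $\theta_{n,p}$ into a form that has a limit.

\begin{lemma}\label{lemma:modular}
Put $\lambda:=np\beta\tau+1$ and $\tilde q^{\,\alpha}:=e^{2\pi i\alpha\tau/\lambda}$. There are $x_0,y_0\in\C^*$ and a Gaussian $G$ such that
\[
S_p(-q^{n/2},e^t,e^t;q^n,q^\beta)=G(t)\,\theta_{n,p}(x_0e^{t/\lambda},y_0e^{t/\lambda},\tilde q).
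\]
\end{lemma}

\begin{proof}
Apply (\ref{eq:main-S}) with $\tilde q$ in place of $q$, with $x=\tilde q^{\,np}y$, and with $w=-\tilde q^{\,n(1-p)/2}$. Then $z=-1$ and $u=v=y/w$. So for $y_0=w$ and $x_0=\tilde q^{\,np}w$,
\begin{equation}\label{eq:line}
\theta_{n,p}(x_0e^{t/\lambda},y_0e^{t/\lambda},\tilde q)=S_p(-\tilde q^{\,n(1-p)/2},e^{t/\lambda},e^{t/\lambda};\tilde q^{\,n},\tilde q^{\,\beta}).
\end{equation}

Let $\vartheta(\xi;\tau):=e^{-\pi i\xi}j(e^{2\pi i\xi};e^{2\pi i\tau})$. Up to a factor depending only on $\tau$, this is Jacobi's odd theta function. For $h\in\Z$ it obeys the classical laws
\begin{align}
\vartheta(\xi+h\tau;\tau)&=(-1)^he^{-\pi ih^2\tau-2\pi ih\xi}\,\vartheta(\xi;\tau),\label{eq:elliptic}\\
\vartheta\Big(\frac{\xi}{h\tau+1};\frac{\tau}{h\tau+1}\Big)&=C_h(\tau)\,e^{\pi ih\xi^2/(h\tau+1)}\,\vartheta(\xi;\tau),\label{eq:modular}
\end{align}
where $C_h(\tau)\ne0$. For $0\le r<p$ put
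\[
T_r(\omega,\mu;\tau):=e^{\pi ir/p}\,\frac{\vartheta(\omega+r/p;n\tau)\,\vartheta(2\mu;\beta\tau)}{\vartheta(\mu+r/p;\beta\tau)\,\vartheta(\mu-r/p;\beta\tau)}.
\]
Write $\doteq$ for equality up to a Gaussian in $\mu$ that does not depend on $r$. Then
\[
S_p(e^{2\pi i\omega},e^{2\pi i\mu},e^{2\pi i\mu};q^n,q^\beta)\doteq\sum_{r=0}^{p-1}T_r(\omega,\mu;\tau).
\]

Let $\rho:=r\lambda/p=r/p+rn\beta\tau$. We use (\ref{eq:modular}) with $h=p\beta$ at $n\tau$ and with $h=np$ at $\beta\tau$. Since $\beta-2n=p$,
\[
p\beta(\omega+\rho)^2+np\big(4\mu^2-(\mu+\rho)^2-(\mu-\rho)^2\big)=p\beta\omega^2+2np\mu^2+\lambda(2r\beta\omega+r^2\lambda),
\]
and therefore
\[
T_r\Big(\frac\omega\lambda,\frac\mu\lambda;\frac\tau\lambda\Big)\doteq
e^{\pi i(2r\beta\omega+r^2\lambda)}\,e^{\pi ir/p}\,
\frac{\vartheta(\omega+\rho;n\tau)\,\vartheta(2\mu;\beta\tau)}{\vartheta(\mu+\rho;\beta\tau)\,\vartheta(\mu-\rho;\beta\tau)}.
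\]
By (\ref{eq:elliptic}), the last fraction is $(-1)^{r\beta}e^{-\pi i(2r\beta\omega+r^2(\lambda-1))}$ times the same fraction with $r/p$ in place of $\rho$. Thus
\begin{equation}\label{eq:T1}
T_r(\omega/\lambda,\mu/\lambda;\tau/\lambda)\doteq(-1)^{r(\beta+1)}T_r(\omega,\mu;\tau).
\end{equation}
Now take $t=2\pi i\mu$ and
\[
\omega=\frac\lambda2+\frac{n(1-p)\tau}2=\frac{1+n\tau}2+\frac{p(\beta-1)}2\,n\tau.
\]
The number $p(\beta-1)/2$ is an integer, so (\ref{eq:elliptic}) gives
\begin{equation}\label{eq:T2}
T_r(\omega,\mu;\tau)\doteq(-1)^{r(\beta-1)}T_r\big((1+n\tau)/2,\mu;\tau\big).
\end{equation}
The signs in (\ref{eq:T1}) and (\ref{eq:T2}) cancel. Summing over $r$ shows that the right side of (\ref{eq:line}) is a Gaussian times $S_p(-q^{n/2},e^t,e^t;q^n,q^\beta)$.
\end{proof}

The second lemma rests on a recursion for power series solutions that goes back to Hurwitz \cite{Hu}.

\begin{lemma}\label{lemma:partial}
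Let $\psi:=1+2\sum_{r\ge1}\kappa^{r^2}e^{rt}$. There is no nonzero $\Pi\in\C[y_0,\dots,y_M]$ such that $\Pi[\psi]=0$ for all $\kappa$ with $0<|\kappa|<1$.
\end{lemma}

\begin{proof}
Suppose otherwise, and take $\Pi$ of least total degree. Write $u=e^t$ and $\psi=\sum_ra_ru^r$. Then $\Pi[\psi]=0$ holds in $\C[\kappa][[u]]$. Let $\Pi_i:=\partial\Pi/\partial y_i$. By minimality the series $\Pi_i[\psi]$ are not all zero. Let $u^h$ be the lowest power occurring in any of them, and let $c_i(\kappa)$ be its coefficient in $\Pi_i[\psi]$.

For $r>h+1$ put $\psi_r:=\sum_{s<r}a_su^s$. Taylor's formula gives
\[
0=\Pi[\psi]\equiv\Pi[\psi_r]+\sum_i\Pi_i[\psi]\,(\psi-\psi_r)^{(i)}\pmod{u^{2r}}.
\]
So the coefficient of $u^{r+h}$ in $\Pi[\psi_r]$ is $-2\kappa^{r^2}\sum_ic_i(\kappa)r^i$. For large $r$ this is a nonzero polynomial in $\kappa$ of degree at least $r^2$. But the same coefficient is a linear combination of products $a_{s_1}a_{s_2}\cdots$ with $s_i\le r-1$ and $\sum s_i=r+h$. By convexity, each such product has degree
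\[
\sum_is_i^2\le(r-1)^2+(h+1)^2.
\]
This is less than $r^2$ for large $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
If $p\le k$, then $N_\ell(n,p)\le k$ by (\ref{eq:theta-p}). Suppose that infinitely many coprime pairs satisfy $N_\ell(n,p)\le k<p$. By Theorem \ref{thm:all-z} with $z=-1$, each value of $p$ occurs in only finitely many of them. So there is a sequence of such pairs with $p\to\infty$. Passing to a subsequence, we may assume that $\beta/n$ tends to a limit $\alpha\in[2,\infty]$.

Let $\Pi$ be the polynomial of Proposition \ref{prop:ode}, and consider one pair in the sequence. Let $G$ be a Gaussian and let $\lambda\ne0$. For a dense set of $q$ and generic $x_0,y_0$, the function
\[
h(t)=G(t)\,\theta_{n,p}(x_0e^{t/\lambda},y_0e^{t/\lambda},q)
\]
is a sum of at most $k$ sigma quotients of length at most $\ell$. Hence $\Pi[h]=0$. No line of this direction lies in the polar set of $\theta_{n,p}$, since $u$ and $v$ are not constant on it. By continuity, $\Pi[h]=0$ for all $q$, $x_0$ and $y_0$. Lemma \ref{lemma:modular} then shows that
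\begin{equation}\label{eq:PiS}
\Pi\big[S_p(-q^{n/2},e^t,e^t;q^n,q^\beta)\big]=0\qquad\text{for every }\tau.
\end{equation}

Fix $\kappa=e^{\pi i\tau_1}$ with $\tau_1$ in the upper half-plane, and write $u=e^t$. The series (\ref{eq:K}) is holomorphic throughout its region of convergence, including base $0$. The average $S_p(-\kappa,u,u;\kappa^2,q_2)$ is a Riemann sum for an integral over the circle $|\zeta|=1$. As $p\to\infty$ it tends to the constant term in $\zeta$, which is
\[
\Psi(t,q_2):=\sum_{r,s}\sg(r,s)\kappa^{(r-s)^2}q_2^{rs}u^{r+s}.
\]
The convergence is locally uniform in the region $0\le|q_2|<|u|<1$. Note that $\Psi(t,0)$ is the function $\psi$ of Lemma \ref{lemma:partial}.

In (\ref{eq:PiS}) take $\tau=(\tau_1+2l)/n$ with $l\in\Z$. Then
\[
q^{n/2}=\kappa,\qquad q^\beta=e^{2\pi i\beta\tau_1/n}\,e^{4\pi il\beta/n}.
\]
If $\alpha=\infty$, then $q^\beta\to0$, and we get $\Pi[\psi]=0$ in the limit. If $\alpha<\infty$, then $n\to\infty$. Because $(n,\beta)=1$, we can choose the integers $l$ so that $q^\beta$ tends to any prescribed point $q_2$ of the circle $|q_2|=|\kappa|^{2\alpha}$. Hence $\Pi[\Psi]=0$ for all $q_2$ on this circle. For fixed $u$ with $|\kappa|^{2\alpha}<|u|<1$, the expression $\Pi[\Psi]$ is holomorphic in the disc $|q_2|<|u|$. It therefore vanishes at $q_2=0$, and again $\Pi[\psi]=0$. Since $\kappa$ was arbitrary, this contradicts Lemma \ref{lemma:partial}.
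\end{proof}

\section{Proof of Corollary \ref{cor:special}}\label{section:cor}

For (i), take $w=q^{-n(n+\lfloor(p-1)/2\rfloor)}$ in Theorem \ref{thm:main}. Then (\ref{eq:z}) gives the stated value of $z$, and the term $\zeta=1$ vanishes because $j(w;q^n)=0$. In each remaining term $j(\zeta w;q^n)$ is a constant, so four theta functions depend on $x$ and $y$.

For (ii), let $\eta$ be a primitive $p$-th root of unity and take $w^2=q^ny/(\eta x)$. Then $z$ is a constant multiple of $(y/x)^{n+p/2}$, and $v=\eta u$. The function $K(\zeta u,v/\zeta;q^\beta)$ is unchanged by the involution $\zeta\mapsto\eta/\zeta$, which has $\lceil p/2\rceil$ orbits. Let $A(w)$ be the sum of $j(\zeta w;q^n)$ over one orbit. By (\ref{eq:j}),
\[
A(q^{np}w)=(-w)^{-p}q^{-n\binom p2}A(w).
\]
A nonzero holomorphic solution of this equation has $p$ zeros $w_1,\dots,w_p$ modulo powers of $q^{np}$, and it equals a monomial in $w$ times $\prod_ij(w/w_i;q^{np})$. So each orbit contributes at most one theta quotient to $\Delta$, of length at most $p+4$.\qed

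\end{document}
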